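\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\let\hat\widehat
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sT}{\mathscr T}
\newcommand{\dd}{\mathsf d}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\tr}{tr}

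\begin{document}
\title{Sharp Bootstrap Accuracy for Online Inference\\ in Non-parametric Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functional stochastic gradient descent (SGD) fits a regression function in a reproducing kernel Hilbert space in one pass, and an online multiplier bootstrap turns the fit into confidence intervals and bands. Liu, Shang and Yang bounded the Kolmogorov error of this bootstrap by about $(D^3/n)^{1/8}$, where $D$ is the effective dimension. At the step size that balances bias and variance, their bound requires an eigenvalue decay exponent $\alpha>2$. We treat every $\alpha>1$. For a constant step size $\gamma=n^{-\xi}$ no smaller than the balanced one, the worst error over local and global inference is $\sqrt{D/n}$ for the leading noise term and $\gamma+\sqrt{D/n}$ for the estimator itself, with upper and lower bounds that match up to factors $n^{o(1)}$. The term $\gamma$ is a systematic over-coverage, and a residual bootstrap of the same cost removes it. For step sizes $i^{-\xi}$ with $0<\xi<1/2$ and Gaussian noise, the bootstrap is consistent in the supremum norm if and only if $\xi\le(\alpha-1)/(2\alpha-1)$. The proofs rest on a multiscale Gaussian approximation that applies to the SGD recursion without linearizing it.
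\end{abstract}

\section{Introduction}
Stochastic approximation \cite{RM} minimizes an expected loss by following noisy gradients, one observation at a time. Averaging the iterates \cite{PJ} makes it statistically efficient in many parametric models, and it is a natural choice for data streams. This paper concerns its use for inference on a function. The observations are i.i.d.\ pairs from the model
\begin{equation}\label{eq:model}
Y_i=f^*(X_i)+\epsilon_i,\qquad X_i\in[0,1],\qquad i=1,\dots,n,
\end{equation}
where $f^*$ lies in a reproducing kernel Hilbert space (RKHS) whose $\nu$-th eigenvalue has order $\nu^{-\alpha}$. Dieuleveut and Bach \cite{DB} showed that averaged stochastic gradient descent (SGD) in the RKHS attains optimal $L_2$ rates, with the step size acting as the regularization parameter. If the last step size is $\gamma_n$, the effective dimension is $D=(n\gamma_n)^{1/\alpha}$.

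Fang, Xu and Yang \cite{FXY} quantified the uncertainty of parametric SGD by running copies of it with randomly weighted gradients. Liu, Shang and Yang \cite{LSY} carried this online multiplier bootstrap to model \eqref{eq:model}. Their main result, \cite[Theorem 4.2]{LSY}, bounds the Kolmogorov distance between the supremum norm of the leading noise term and that of its bootstrap version by
\begin{equation}\label{eq:old}
C(\log n)^{3/2}(D^3/n)^{1/8}.
\end{equation}
Passing to the estimator itself adds $\gamma_n^{1/4}$ \cite[Corollary 4.3]{LSY}. At the balanced step size $\gamma_n\asymp n^{-1/(\alpha+1)}$, the bound tends to zero only if $\alpha>2$. They left the improvement of the bound, and of the condition on $\alpha$, as an open problem.

Other work treats neighbouring problems. Confidence bands are available for offline kernel ridge regression \cite{SV} and kernel gradient flow \cite{CCL}, and online pointwise inference has been extended to other functional models \cite{JLS,DSW}. The closest sharp result is that of Butyrin, Moulines, Naumov and Samsonov \cite{BMNS}. They use Stein couplings to obtain an $O(n^{-1/2})$ bootstrap error for linear stochastic approximation in fixed dimension, with steps $i^{-\xi}$ and $1/2\le\xi<1$. Gaussian approximation of maxima of independent sums has also advanced since \cite{CCK}; see \cite{CCKK} for sharp bounds without covariance restrictions. Such bounds offer another route to the leading noise term, but the SGD estimator is not a sum of independent terms.

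We make three contributions. First, for constant step sizes we find the order of the bootstrap error for every $\alpha>1$. It is $\sqrt{D/n}$ for the leading term. For the estimator it is $\gamma_n+\sqrt{D/n}$, provided the step size is at least the balanced one. Second, we trace the term $\gamma_n$ to an inflated bootstrap covariance and give an online residual bootstrap that does not have this defect. Table~\ref{tab} compares the rates. For $\alpha=4$, the rate $n^{-1/20}$ becomes $n^{-1/5}$ for the multiplier bootstrap and $n^{-2/5}$ for the residual bootstrap. Third, for step sizes $i^{-\xi}$ with $\xi<1/2$ we find the exact range of consistency. At the balanced exponent this range is $\alpha\ge2$. Thus the restriction on $\alpha$ disappears for one scheme and is necessary, apart from its endpoint, for the other.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
 & \cite{LSY}, $\alpha>2$ & this paper, $\alpha>1$\\
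\midrule
leading noise term & $n^{-\frac{\alpha-2}{8(\alpha+1)}}$ & $n^{-\frac{\alpha}{2(\alpha+1)}}$\\[2pt]
estimator, multiplier bootstrap & $n^{-\frac{\min(\alpha-2,\,2)}{8(\alpha+1)}}$ & $n^{-\frac{\min(\alpha,\,2)}{2(\alpha+1)}}$\\[2pt]
estimator, residual bootstrap & not studied & $n^{-\frac{\alpha}{2(\alpha+1)}}$\\
\bottomrule
\end{tabular}
\caption{Kolmogorov error at the constant step size $n^{-1/(\alpha+1)}$, up to factors $n^{o(1)}$.}\label{tab}
\end{table}

The proofs borrow several ideas. We combine Stein couplings \cite{CR} with the method of bounding a transport distance along a Gaussian interpolation \cite{LNP,Bonis}; see also \cite{EMZ} for Euclidean transport bounds. Our addition is to treat each dyadic band of frequencies at its own scale. The notation $\prec$ below, and the use of self-improving bounds, come from random matrix theory \cite{EKY}. One deterministic estimate is a form of the energy bound for the LMS algorithm \cite{HSK}.

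Section~\ref{sec:bg} fixes the setting. Section~\ref{sec:finite} gives the expansion and the Gaussian approximation of the estimator, and Section~\ref{sec:boot} contains the bootstrap theorems. Section~\ref{sec:sketch} outlines the arguments, Section~\ref{sec:dis} lists what remains open, and Section~\ref{sec:proofs} gives the full proofs.

\medskip\noindent{\bf Notation:}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the $L^p(\PP)$ norm, and $\|\cdot\|_{L_2}$ for the norm of $L^2(\PP_X)$, where $\PP_X$ is the design law. For $T\subset[0,1]$, let $\|g\|_T=\sup_{x\in T}|g(x)|$. All statements are for large $n$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the model, the step size parameters and a moment order $p$. For a deterministic $y_n$, the relation $Z\prec y_n$ means that for every $p$ and $\ve>0$ we have $\|Z\|_p\le n^\ve y_n$ for large $n$, uniformly in any indices. It is preserved by products and by maxima over $n^{O(1)}$ indices. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-A})$ for every $A$. By Markov's inequality, $Z\prec y_n$ implies $|Z|\le n^\ve y_n$ with overwhelming probability.

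\section{Background and Problem Formulation}\label{sec:bg}

\subsection{Reproducing kernel Hilbert spaces}
Let $\cH$ be the RKHS of the kernel $K(x,y)=\sum_{\nu\ge1}\mu_\nu\phi_\nu(x)\phi_\nu(y)$ on $[0,1]$, where $(\phi_\nu)$ is orthonormal in $L^2(\PP_X)$ and $\mu_1\ge\mu_2\ge\cdots$. Put $K_x=K(x,\cdot)$ and $\Sigma=\EE[K_X\otimes K_X]$, so that $\Sigma\phi_\nu=\mu_\nu\phi_\nu$.

\begin{Assumption}\label{A1}
There are constants $c_\phi,L$ such that $\|\phi_\nu\|_\infty\le c_\phi$ and $|\phi_\nu(x)-\phi_\nu(y)|\le L\nu|x-y|$ for all $\nu,x,y$.
\end{Assumption}
\begin{Assumption}
For some $\alpha>1$, $\mu_\nu\asymp\nu^{-\alpha}$.
\end{Assumption}
\begin{Assumption}
The function $f^*\in\cH$ satisfies $\sum_\nu|\langle f^*,\phi_\nu\rangle_{L_2}|\mu_\nu^{-1/2}<\infty$. Almost surely, $\EE(\epsilon\mid X)=0$, $\EE(\epsilon^2\mid X)\ge\sigma^2>0$, and $\EE(|\epsilon|^p\mid X)\le C_p$ for every $p$.
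\end{Assumption}

The conditions on $K$ and $f^*$ are those used in \cite{LSY}. That paper takes $\epsilon\sim N(0,\sigma^2)$ independent of $X$, a case we call \emph{Gaussian noise} and need only for lower bounds.

\subsection{Stochastic gradient descent in RKHS}
Functional SGD and its multiplier bootstrap start from zero and follow
\[
\hat f_i=\hat f_{i-1}+\gamma_i\{Y_i-\hat f_{i-1}(X_i)\}K_{X_i},\qquad
\hat f_i^b=\hat f^b_{i-1}+\gamma_iw_i\{Y_i-\hat f^b_{i-1}(X_i)\}K_{X_i}.
\]
A bar denotes the average of the iterates, as in $\bar f_n=n^{-1}\sum_{i=1}^n\hat f_i$, and $\bar f_0=0$.

\begin{Assumption}\label{A4}
The multipliers $w_i$ are i.i.d.\ and independent of the data. They have mean one, variance one and finite moments of all orders.
\end{Assumption}

Assumptions~\ref{A1}--\ref{A4} are in force throughout. For a fixed $c_\gamma>0$ we study two schemes:
\begin{enumerate}
\item (Constant step size) $\gamma_i\equiv\gamma=c_\gamma n^{-\xi}$ with $0<\xi<1$.
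\item (Non-constant step size) $\gamma_i=c_\gamma i^{-\xi}$ with $0<\xi<1/2$ and $c_\gamma\mu_1\le1$.
\end{enumerate}
The results are expressed through
\[
s_n=\sqrt{D/n},\qquad b_n=(n\gamma_n)^{-1/2},\qquad r_n=s_n+b_n,\qquad \omega_i=\frac{\gamma_i}{\gamma_n},\qquad \xi^*=\frac{\alpha-1}{2\alpha-1}.
\]
Here $s_n$ is the noise level and $b_n$ bounds the bias. We have $r_n\asymp s_n$ exactly when $\xi\le1/(\alpha+1)$, and $n^\xi s_n\asymp n^{(2\alpha-1)(\xi-\xi^*)/(2\alpha)}$.

\subsection{Problem formulation}
Define
\[
q_{i\nu}=\gamma_i\mu_\nu\sum_{j=i}^n\prod_{l=i+1}^j(1-\gamma_l\mu_\nu),\qquad \Omega_i(x,y)=\sum_\nu q_{i\nu}\phi_\nu(x)\phi_\nu(y).
\]
The leading noise term of \cite{LSY} and its centred bootstrap version are
\[
\ell_n=\frac1n\sum_{i=1}^n\epsilon_i\Omega_i(\cdot,X_i),\qquad \ell_n^b=\frac1n\sum_{i=1}^n(w_i-1)\epsilon_i\Omega_i(\cdot,X_i),
\]
and their leading bias term equals $\EE\bar f_n-f^*$. Let $\PP^*$ and $\EE^*$ be conditional on the data. We study
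\begin{align*}
\dd_T^0&=\sup_u\big|\PP^*(\|\ell_n^b\|_T\le u)-\PP(\|\ell_n\|_T\le u)\big|,\\
\dd_T&=\sup_u\big|\PP^*(\|\bar f_n^b-\bar f_n\|_T\le u)-\PP(\|\bar f_n-\EE\bar f_n\|_T\le u)\big|.
\end{align*}
Global inference corresponds to $T=[0,1]$, and local inference to a singleton.

Put $a_\nu=\min(1,n\gamma_n\mu_\nu)\asymp\min\{1,(D/\nu)^\alpha\}$. Fix any $\kappa>0$ small enough that $\sum_\nu a_\nu^2\ge2\kappa D$. Call a point $z$ \emph{regular} if $\sum_\nu a_\nu^2\phi_\nu(z)^2\ge\kappa D$; this says that the variance at $z$ has full order. The sum is $O(D)$ and its $\PP_X$-integral is at least $2\kappa D$, so the regular points have $\PP_X$-mass at least some $c>0$. Let $\sT$ be the class of sets that contain a regular point. In particular, $[0,1]\in\sT$.

\section{Finite-Sample Analysis of the Functional SGD Estimator}\label{sec:finite}

\subsection{Expansion under the supremum norm}
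\begin{Theorem}[Linearization error]\label{thm:exp}
Suppose that the step size is constant, or that it is non-constant with $\xi\le\xi^*$. Then $\|\EE\bar f_n-f^*\|_\infty\lesssim b_n$, and
\[
\|\bar f_n-\EE\bar f_n-\ell_n\|_\infty+\|\bar f_n^b-\bar f_n-\ell_n^b\|_\infty\prec s_n\big(\sqrt{\gamma_n}+b_n+\omega_1s_n\big).
\]
\end{Theorem}

\subsection{Gaussian approximation}
The relative error $\sqrt{\gamma_n}$ in Theorem~\ref{thm:exp} is larger than both $\gamma_n$ and $s_n$. The next theorem avoids it. For random elements $Y,Z$ of $(C[0,1],\|\cdot\|_\infty)$, let $\pi(Y,Z)$ be the Prokhorov distance between their laws. This is the infimum of the $h>0$ such that $\PP(Y\in B)\le\PP\{\operatorname{dist}(Z,B)\le h\}+h$ for all Borel sets $B$. We write $\pi^*(Y,Z)$ when the law of $Y$ is taken under $\PP^*$.

\begin{Theorem}[Gaussian approximation without linearization]\label{thm:gauss}
Let the step size be constant. There are centred Gaussian random functions $Z$ and $Z^b$, whose laws do not depend on the data, such that
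\[
\pi\Big(\frac{\bar f_n-\EE\bar f_n}{s_n},Z\Big)+\pi^*\Big(\frac{\bar f_n^b-\bar f_n}{s_n},Z^b\Big)\prec r_n .
\]
In the positive semi-definite order,
\begin{equation}\label{eq:order}
(1+c_0\gamma)\Cov Z\preccurlyeq\Cov Z^b\preccurlyeq(1+C\gamma)\Cov Z,
\end{equation}
where the constant $c_0\ge0$ is positive if $\inf_xK(x,x)>0$.
\end{Theorem}

\section{Online Statistical Inference via the Bootstrap}\label{sec:boot}

\subsection{Bootstrap consistency}
We begin with the quantity bounded by \eqref{eq:old}.

\begin{Theorem}[Bootstrap accuracy for the leading noise term]\label{thm:lead}
For every $\alpha>1$ the following hold.
\begin{enumerate}
\item (Constant step size) $\sup_{T\in\sT}\dd_T^0\prec\sqrt{D/n}$.
\item (Non-constant step size) If $\xi<\xi^*$, then $\sup_{T\in\sT}\dd_T^0\prec n^\xi\sqrt{D/n}$.
\end{enumerate}
\end{Theorem}

Our main result concerns the estimator that is actually computed.

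\begin{Theorem}[Bootstrap accuracy for functional SGD]\label{thm:main}
For every $\alpha>1$ and $\ve>0$ the following hold.
\begin{enumerate}
\item (Constant step size) With overwhelming probability, for all $T\in\sT$ and all $u$,
\[
-n^\ve r_n\le\PP(\|\bar f_n-\EE\bar f_n\|_T\le u)-\PP^*(\|\bar f_n^b-\bar f_n\|_T\le u)\le C\gamma\log n+n^\ve r_n .
\]
In particular, the bootstrap is consistent for every $\xi\in(0,1)$.
\item (Non-constant step size) If $\xi<\xi^*$, then $\sup_{T\in\sT}\dd_T\prec n^\xi\sqrt{D/n}+\sqrt{\gamma_n}$.
\end{enumerate}
\end{Theorem}

\begin{remark}
If $\xi\le1/(\alpha+1)$, then $n^\xi\lesssim D$. The bound in part 2 is then at most of order $(D^3/n)^{1/2}+\gamma_n^{1/2}$, against $(D^3/n)^{1/8}+\gamma_n^{1/4}$ in \cite{LSY}.
\end{remark}

\subsection{Lower bounds and the range of consistency}
\begin{Theorem}[Both terms are necessary]\label{thm:lower}
Let the step size be constant and let $\ve>0$.
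\begin{enumerate}
\item If $\inf_xK(x,x)>0$, then with overwhelming probability $\dd_T\ge c\gamma-n^\ve r_n$ for all $T\in\sT$.
\item Under Gaussian noise there is a deterministic regular point $z=z_n$ such that $\dd^0_{\{z\}}$ and $\dd_{\{z\}}$ are at least $n^{-\ve}\sqrt{D/n}$ with probability tending to one.
\end{enumerate}
\end{Theorem}

\begin{remark}
Assume the hypotheses of both parts, and let $\xi\le1/(\alpha+1)$. Theorems~\ref{thm:lead}, \ref{thm:main} and \ref{thm:lower} give
\[
\sup_{T\in\sT}\dd_T^0=n^{o_\PP(1)}\sqrt{D/n},\qquad \sup_{T\in\sT}\dd_T=n^{o_\PP(1)}\big(\gamma+\sqrt{D/n}\big).
\]
If also $\xi<\xi^*$, then $c\gamma\le\dd_{[0,1]}\le C\gamma\log n$ with overwhelming probability. This includes the balanced step size for every $\alpha>2$.
\end{remark}

\begin{Theorem}[Exact threshold for non-constant step sizes]\label{thm:threshold}
Let the step size be non-constant.
\begin{enumerate}
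\item If $\xi\le\xi^*$, then $\dd^0_{[0,1]}\to0$ and $\dd_{[0,1]}\to0$ in probability.
\item If $\xi>\xi^*$ and the noise is Gaussian, there is $c>0$ such that $\PP(\dd^0_{[0,1]}\ge c)\ge c$ and $\PP(\dd_{[0,1]}\ge c)\ge c$ for all large $n$.
\end{enumerate}
\end{Theorem}

\begin{remark}
The first observation leaves a peak of height about $|\epsilon_1|\omega_1D/n$ at $X_1$. When $\xi>\xi^*$, this peak exceeds the noise level $s_n$ by a power of $n$. Part 2 holds for every kernel satisfying our assumptions. It shows that the range of $\xi$ in the non-constant part of \cite[Theorem 4.2]{LSY} has to be restricted: for $\alpha=3$ and $2/5<\xi<1/2$, the bound \eqref{eq:old} tends to zero but $\dd^0_{[0,1]}$ does not.
\end{remark}

\subsection{A more accurate online inference algorithm}
The multiplier bootstrap weights the residuals of an unaveraged iterate, whose variance has order $\gamma$. This inflates the covariance in \eqref{eq:order}. In the spirit of the wild bootstrap \cite{Wu}, we use the residuals of the running average instead. Start from $\hat f_0^r=0$ and set
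\begin{equation}\label{eq:res}
\hat f_i^r=\hat f_{i-1}^r+\gamma\big[(w_i-1)\{Y_i-\bar f_{i-1}(X_i)\}-\hat f^r_{i-1}(X_i)\big]K_{X_i}.
\end{equation}
As for $\hat f_i^b$, step $i$ costs $O(i)$ operations per replicate. Define $\dd_T^r$ like $\dd_T$, with $\bar f_n^r$ in place of $\bar f_n^b-\bar f_n$.

\begin{Theorem}[Accuracy of the residual bootstrap]\label{thm:res}
For a constant step size and every $\alpha>1$, we have $\sup_{T\in\sT}\dd_T^r\prec r_n$. The lower bound in part 2 of Theorem~\ref{thm:lower} also holds for $\dd^r_{\{z\}}$.
\end{Theorem}

Fix a level $\mathfrak p\in(0,1)$. Let $\hat u^b$ and $\hat u^r$ be the $\mathfrak p$-quantiles of $\|\bar f_n^b-\bar f_n\|_\infty$ and $\|\bar f_n^r\|_\infty$ under $\PP^*$.

\begin{Corollary}[Coverage of the bands]\label{cor}
For a constant step size and every $\ve>0$,
\begin{gather*}
c_1\gamma-n^\ve r_n\le\PP(\|\bar f_n-\EE\bar f_n\|_\infty\le\hat u^b)-\mathfrak p\le C\gamma\log n+n^\ve r_n,\\
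\big|\PP(\|\bar f_n-\EE\bar f_n\|_\infty\le\hat u^r)-\mathfrak p\big|\le n^\ve r_n,
\end{gather*}
where $c_1\ge0$ is positive if $\inf_xK(x,x)>0$. With $f^*$ in place of $\EE\bar f_n$, the same bounds hold with an additional error $O\{(b_n/s_n)\log n\}$, which tends to zero when $\xi<1/(\alpha+1)$.
\end{Corollary}

\section{Proof Sketch of the Main Results}\label{sec:sketch}
We rescale the coefficients of the estimation error to obtain a vector $W$ whose covariance $\Gamma$ is comparable to the identity. The vector $W$ is affine in each noise variable, and its bootstrap version is affine in each multiplier. This gives an exact decomposition $W=\sum_iU_i$, together with vectors $V_i$ such that $U_i$ is centred given $W-V_i$. The distance from $W$ to a Gaussian vector is governed by $\sum_iU_iV_i^\top-\Gamma$.

On the first $2^kD$ coordinates, this matrix has norm $\prec2^{k/2}s_n$ (Lemma~\ref{lem:conc}). To prove this we use the fact that deleting an observation changes the weights of all the other observations by a matrix of rank one.

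We then move $W$ to a Gaussian vector along an interpolation. Derivatives of a test function are symmetric tensors, so each error term can be assigned to the highest frequency band that it involves. Band $k$ has amplitude $2^{k(1/2-\alpha)}$. The total displacement in the supremum norm is therefore of order $s_n\sum_k2^{k(1-\alpha)}$, and the series converges exactly when $\alpha>1$ (Lemma~\ref{lem:clt}). Finally, we compare the two Gaussian limits through the order of their covariances, which costs a term linear in $\gamma$.

\section{Discussion}\label{sec:dis}
For constant step sizes at or above the balanced one, we have determined the exponent of the worst bootstrap error over $\sT$. For non-constant step sizes with $\xi<1/2$, we have determined the range of consistency.

Some questions remain. We have not replaced the factors $n^\ve$ by logarithms. The lower bound $\sqrt{D/n}$ is proved at a point, so for the single set $T=[0,1]$ we do not know whether that term is sharp. We also do not claim sharpness of the rates for non-constant step sizes, or of the term $b_n$ when $\xi>1/(\alpha+1)$. Finally, the coverage of $f^*$ depends on the bias, which no result here reduces.

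\section{Proofs}\label{sec:proofs}

\subsection{Cited inequalities}
We use the following results, in which $p\ge2$ and $\EE_j$ denotes conditional expectation along a filtration.
\begin{enumerate}
\item[(I1)] (Burkholder--Rosenthal \cite{Burk}) Real martingale differences $d_j$ satisfy
$\|\sum_jd_j\|_p\le C_p\{\|\sum_j\EE_{j-1}d_j^2\|_{p/2}^{1/2}+(\sum_j\|d_j\|_p^p)^{1/p}\}$.
\item[(I2)] (Non-commutative Burkholder--Gundy and Stein inequalities \cite[Theorems 2.1 and 2.3]{PX}) Let $\|A\|_{(p)}^p=\EE\tr(A^\top A)^{p/2}$. For random matrices $\Delta_j$, not necessarily adapted, and a constant $C_p$ free of the dimension,
\[
\Big\|\sum_j(\EE_j-\EE_{j-1})\Delta_j\Big\|_{(p)}\le C_p\Big\|\Big(\sum_j\Delta_j^\top\Delta_j\Big)^{1/2}\Big\|_{(p)}+C_p\Big\|\Big(\sum_j\Delta_j\Delta_j^\top\Big)^{1/2}\Big\|_{(p)}.
\]
\item[(I3)] (Anderson \cite{And}) The $N(0,\Gamma)$-measure of a symmetric convex set is non-increasing in $\Gamma$.
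\item[(I4)] (Lata{\l}a--Oleszkiewicz \cite{LO}) Let $\Phi$ be the standard normal distribution function. If a closed symmetric convex set $A$ has centred Gaussian measure $2\Phi(y)-1$, then $tA$ has measure at least $2\Phi(ty)-1$ for $t\ge1$.
\item[(I5)] (Carbery--Wright \cite{CW}) A non-zero polynomial $Q$ of degree at most two in Gaussian variables satisfies $\PP(|Q|\le t\|Q\|_2)\le C\sqrt t$.
\end{enumerate}

For a matrix $A$, let $A_j$ be its $j$-th row written as a column, and let $|A|_{\max}=\max_j|A_j|$. Put $\sq(\Delta_j)=\|\sum_j\Delta_j^\top\Delta_j\|^{1/2}+\|\sum_j\Delta_j\Delta_j^\top\|^{1/2}$. This is the sum of the operator norms of the block column and the block row formed by the $\Delta_j$. Hence it is a norm, and
\begin{equation}\label{eq:sq}
\sq(A_jB_j^\top)\le|A|_{\max}\|B\|+|B|_{\max}\|A\|,\qquad \sq\Big(\sum_ic_{ij}\Delta_i\Big)\le\|(c_{ij})\|\sq(\Delta_j).
\end{equation}
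If $B$ has a single column, we also have $\sq(A_jB_j^\top)\le2|A|_{\max}|B|$. In dimension $n^{O(1)}$, (I2) with large $p$ gives
\begin{equation}\label{eq:es}
\sq(\Delta_j)\prec y_n\quad\Longrightarrow\quad\Big\|\sum_j(\EE_j-\EE_{j-1})\Delta_j\Big\|\prec y_n .
\end{equation}
Suppose that $Q$ is a function of independent variables and that $Q^{[j]}$ does not depend on the $j$-th of them. With $\Delta_j=Q-Q^{[j]}$, the sum in \eqref{eq:es} equals $Q-\EE Q$.

Fix $0<\tau<\min(1,\alpha-1)$. Assumption~\ref{A1} gives $|\phi_\nu(x)-\phi_\nu(y)|\lesssim(\nu|x-y|)^\tau$ and $\|K_x-K_y\|_\cH^2\lesssim|x-y|^\tau$. Bounding each $\gamma_l$ in $q_{i\nu}$ by $\gamma_n$ or by $\gamma_i$, we obtain
\begin{equation}\label{eq:q}
0\le q_{i\nu}\le\omega_ia_\nu,\qquad q_{i\nu}\ge a_\nu/3\quad(i\le n/2).
\end{equation}
In both schemes $\sum_i\omega_i^2\lesssim n$.

\subsection{Moment bounds and proof of Theorem~\ref{thm:exp}}
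Let $\varsigma_i$ be auxiliary independent random signs, and let $\cF_i$ be generated by $(X_j,\epsilon_j,w_j,\varsigma_j)_{j\le i}$. For an adapted real sequence $\rho$ and deterministic functions $h_i$, put
\[
[\rho_i]_p=\operatorname*{ess\,sup}\EE(|\rho_i|^p\mid X_i)^{1/p},\qquad \cM(h,\rho)=\sum_i\big\{\rho_ih_i(X_i)-\EE_{i-1}[\rho_ih_i(X_i)]\big\}.
\]
The $i$-th conditional variance is at most $\int h_i(y)^2\,\EE(\rho_i^2\mid\cF_{i-1},X_i=y)\,\PP_X(dy)$. So (I1) and the inequalities of Minkowski and Jensen give
\begin{equation}\label{eq:ros}
\|\cM(h,\rho)\|_p\lesssim\Big(\sum_i\|h_i\|_{L_2}^2[\rho_i]_p^2\Big)^{1/2}+\Big(\sum_i\|h_i\|_\infty^{p-2}\|h_i\|_{L_2}^2[\rho_i]_p^p\Big)^{1/p}.
\end{equation}
By Young's inequality, the last term may be replaced by $\max_i\|h_i\|_\infty[\rho_i]_p$.

A \emph{run} is a sequence in $\cH$ of the form
\[
g_i=g_{i-1}+\gamma_i\rho_iK_{X_i}+c_i,\qquad \rho_i=e_i-\chi_ig_{i-1}(X_i).
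\]
Here $g_0$ and the $c_i$ are deterministic, the $e_i$ are adapted with $\EE(e_i\mid\cF_{i-1},X_i)=0$, and either $\chi_i\equiv1$ or $\chi_i\equiv w_i$. Unless stated otherwise, $g_0=c_i=0$. With $S_i^\chi=I-\gamma_i\chi_iK_{X_i}\otimes K_{X_i}$, the recursion reads $g_i=S_i^\chi g_{i-1}+\gamma_ie_iK_{X_i}+c_i$.

Since $\EE_{i-1}[\rho_iK_{X_i}]=-\Sigma g_{i-1}$, we have $\EE g_i=(I-\gamma_i\Sigma)\EE g_{i-1}+c_i$ and
\begin{equation}\label{eq:rep}
g_i(x)-\EE g_i(x)=\cM\big((k_{ij}(x,\cdot))_{j\le i},\rho\big),\qquad k_{ij}(x,y)=\gamma_j\sum_\nu\mu_\nu\prod_{l=j+1}^i(1-\gamma_l\mu_\nu)\phi_\nu(x)\phi_\nu(y).
\end{equation}
Averaging over $i$ gives $\bar g_n-\EE\bar g_n=\cL\rho$, where $\cL\rho(x)=n^{-1}\cM((\Omega_i(x,\cdot))_i,\rho)$.

Put $\beta=1-1/\alpha$, $\gamma_0=\gamma_1$, $t_i=1+i\gamma_i$ and $\lambda_i=t_i^{-1/2}+(\gamma_it_i^{-\beta})^{1/2}$. For $m=1,2$ we have $\sum_\nu\mu_\nu^me^{-t\mu_\nu}\lesssim(1+t)^{1/\alpha-m}$. Therefore
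\begin{equation}\label{eq:k}
\|k_{ij}\|_\infty\lesssim\gamma_j\{1+(i-j)\gamma_i\}^{-\beta},\qquad \|k_{ij}(x,\cdot)\|_{L_2}^2\lesssim\gamma_j^2\{1+(i-j)\gamma_i\}^{-1-\beta}.
\end{equation}

\begin{Lemma}\label{lem:stab}
Consider a run with $\|\EE g_i\|_\infty+[e_i]_p\lesssim1$, and let $m_i=\sup_x\|g_i(x)\|_p$.
\begin{enumerate}
\item[(a)] We have $m_i+[\rho_i]_p\lesssim1$.
\item[(b)] If the step size is constant or $\xi\le\xi^*$, then $\sup_x\|g_i(x)-\EE g_i(x)\|_p\lesssim\sqrt{\gamma_i}$.
\item[(c)] If in addition $\|\EE g_i\|_\infty+[e_i]_p\lesssim\lambda_i$, then $m_i+[\rho_i]_p\lesssim\lambda_i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $[\rho_j]_p\lesssim[e_j]_p+m_{j-1}$. Split \eqref{eq:rep} at $j=i/2$. By \eqref{eq:ros}, \eqref{eq:k} and $\sum_{j\le i}\gamma_j^2\lesssim i\gamma_i^2$,
\[
\|g_i(x)-\EE g_i(x)\|_p\lesssim\big\{(\gamma_it_i^{-\beta})^{1/2}+\gamma_1t_i^{-\beta}\big\}\max_{j\le i/2}[\rho_j]_p+\sqrt{\gamma_i}\max_{i/2<j\le i}[\rho_j]_p .
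\]
Both coefficients are bounded. They are below any given constant for all $i$ beyond an index that does not depend on $n$. Induction on $i$ proves (a).

Under the hypothesis of (b) we have $\gamma_1t_i^{-\beta}\lesssim\gamma_i$, because $\xi\le\xi^*$ is equivalent to $(1-\xi)\beta\ge\xi$. The first coefficient is then $O\{(\gamma_it_i^{-\beta})^{1/2}\}$, and (b) follows from (a). Finally, $\lambda_{j-1}\lesssim\lambda_i$ for $j>i/2$. In case (c) the display therefore gives $m_i/\lambda_i\le C+C\sqrt{\gamma_i}\max_{j<i}m_j/\lambda_j$, and the same induction applies.
\end{proof}

Divide $[0,1]$ into $\lceil D\rceil$ equal intervals $J$, called cells. Let $\cL_m\rho$ be the part of $\cL\rho$ spanned by the $\phi_\nu$ with $\nu>m$, so that $\cL_0=\cL$.

\begin{Lemma}\label{lem:sup}
For $p>\max(2,1/\tau)$ and $m\ge0$,
\[
\Big(\sum_J\EE\|\cL_m\rho\|_J^p\Big)^{1/p}\lesssim s_nD^{1/p}\Big(\frac{D}{D+m}\cdot\frac1n\sum_i\omega_i^2[\rho_i]_p^2\Big)^{1/2}+s_n^2\Big(\sum_i\omega_i^p[\rho_i]_p^p\Big)^{1/p}.
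\]
\end{Lemma}
\begin{proof}
Since $\tau<\alpha-1$, we have $\sum_\nu a_\nu(1+\nu/D)^\tau\lesssim D$ and $\sum_{\nu>m}a_\nu^2(1+\nu/D)^{2\tau}\lesssim D^2/(D+m)$. By \eqref{eq:q}, the part of $\Omega_i(x,\cdot)$ with $\nu>m$ has supremum norm $O(\omega_iD)$ and squared $L_2$ norm $O\{\omega_i^2D^2/(D+m)\}$. The same bounds hold for its increment between $x$ and $x'$, divided by $(D|x-x'|)^\tau$. By \eqref{eq:ros}, the $L^p$ norms of $\cL_m\rho(x)$ and of its normalized increments are at most $CD^{-1/p}$ times the asserted bound. Kolmogorov's chaining inequality on a cell gives the same bound for the $L^p$ norm of $\|\cL_m\rho\|_J$. Now sum the $p$-th powers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\eta$ be the run with $(\chi,e)=(1,\epsilon)$, and let $\eta^b$ be the run with $(\chi,e)=(w,w\epsilon)$. Then $\hat f_i-f^*-\eta_i$ and $\hat f_i^b-f^*-\eta_i^b$ are runs with $e=0$ and $g_0=-f^*$. We call them signal runs. Their common mean is bounded by $c_\phi\sum_\nu|\langle f^*,\phi_\nu\rangle_{L_2}|e^{-i\gamma_i\mu_\nu}\lesssim t_i^{-1/2}$. Averaging proves the bias bound.

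By Lemma~\ref{lem:stab}, each of the two remainders in the theorem has the form $\cL\rho'$ with
\begin{equation}\label{eq:rem}
[\rho_i']_p\lesssim\sqrt{\gamma_i}+t_i^{-1/2}.
\end{equation}
Moreover $n^{-1}\sum_i\omega_i^2(\gamma_i+t_i^{-1})\lesssim(\gamma_n+b_n^2+\omega_1^2/n)\log n$. Apply Lemma~\ref{lem:sup} with arbitrarily large $p$.
\end{proof}

For a constant step size, $n^{-1}\sum_i\lambda_i^2\lesssim r_n^2\log n$. So every run covered by Lemma~\ref{lem:stab}(c) for all $p$, and in particular each signal run, satisfies
\begin{equation}\label{eq:signal}
\|\bar g_n-\EE\bar g_n\|_\infty\prec s_nr_n .
\end{equation}

\subsection{A multiscale Gaussian approximation}
Let $s_n\le\delta\le n^{-c}$. Put $\delta_k=2^{k/2}\delta$ and $M_k=2^k\lceil D\rceil$. The index $k\ge0$ runs up to the last value with $\delta_k\le1$, and $M$ denotes the last $M_k$. Thus $M\asymp D/\delta^2$ and $M\le2n$. In $\RR^M$, let $P_k$ project onto the first $M_k$ coordinates, and put $P_{-1}=0$ and $\Pi_k=P_k-P_{k-1}$. Define
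\[
\theta_x=D^{-1/2}(a_\nu\phi_\nu(x))_{\nu\le M},\qquad (\Upsilon y)(x)=\theta_x^\top y,\qquad \|y\|_*=\|\Upsilon y\|_\infty\lesssim|y|.
\]
We have $|\Pi_k\theta_x|\lesssim2^{k(1/2-\alpha)}$, so $\sum_k\delta_k|\Pi_k\theta_x|\lesssim\delta$. Also, $\Upsilon y$ is Lipschitz with constant at most $n^C|y|$. Using a grid of $n^{O(1)}$ points, we see that for any random vector $Y$,
\begin{equation}\label{eq:bands}
\theta^\top\Pi_kY\prec\delta_k\ \text{ uniformly in $k$ and deterministic unit vectors }\theta\quad\Longrightarrow\quad\|Y\|_*\prec\delta .
\end{equation}

\begin{Lemma}\label{lem:clt}
Let $\cE$ be a $\sigma$-field, let $U,V$ be random $n\times M$ matrices, and put $W=\sum_iU_i$. Suppose that $\EE(U_i\mid\cE,W-V_i)=0$ for each $i$, so that $\Gamma:=\EE WW^\top=\EE U^\top V$. Assume that $cI\preccurlyeq\Gamma\preccurlyeq CI$ and
\[
\|U\|+\|V\|\prec1,\qquad |P_kU_i|+|P_kV_i|\prec\delta_k,\qquad \|P_k(U^\top V-\Gamma)P_k\|\prec\delta_k .
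\]
Let $G\sim N(0,\Gamma)$. Then the Prokhorov distance between the conditional law of $\Upsilon W$ given $\cE$ and the law of $\Upsilon G$ is $\prec\delta$.
\end{Lemma}
\begin{proof}
Write $\EE'$ and $\PP'$ for conditioning on $\cE$. Call a non-negative variable \emph{negligible} if its mean is $O(n^{-A})$ for every $A$. Fix $\ve>0$. Take $G$ and $G'\sim N(0,I)$ independent of each other and of everything else, and set
\[
\Xi=n^\ve\sum_k\delta_k\Pi_k,\qquad \tilde G=\Gamma^{-1}G,\qquad Y_t=W\cos t+G\sin t+\Xi G',\qquad 1/n\le t\le\pi/2 .
\]
Let $f$ be smooth with bounded derivatives. By hypothesis, $\EE'[U_i^\top\nabla f(Y_t-V_i\cos t)]=0$. Expand this identity around $Y_t$ by Taylor's formula, and integrate by parts in $G$. With $E=\Gamma-U^\top V$, the result is
\begin{align}
\frac d{dt}\EE'f(Y_t)={}&\sin t\cos t\;\EE'\langle E,\nabla^2f(Y_t)\rangle\notag\\
&+\sin t\cos^2t\sum_i\int_0^1(1-s)\,\EE'\,\nabla^3f(Y_t-sV_i\cos t)[U_i,V_i,V_i]\,ds.\label{eq:interp}
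\end{align}

\emph{Step 1: the second-order term.} The Hessian is symmetric, so $E$ may be replaced by
\[
E^\triangle=\sum_k\big(\Pi_kEP_k+\Pi_kE^\top P_{k-1}\big).
\]
Integration by parts in $G$ turns the term into $\cos t\;\EE'[\nabla f(Y_t)^\top E^\triangle\tilde G]$. Since $\|\Pi_kE^\triangle\|\prec\delta_k$, \eqref{eq:bands} gives $\|E^\triangle\tilde G\|_*\prec\delta$.

\emph{Step 2: the third-order term.} Split each of the three arguments into bands, and use symmetry to put the highest band first. This gives $O(\log^3n)$ sums with arguments $[\Pi_kA_i,\Pi_lA_i',\Pi_{l'}A_i'']$, where $l,l'\le k$ and $A,A',A''\in\{U,V\}$. Two integrations by parts in $G$ replace the last two derivatives by the factor $H_i/\sin^2t$, where
\[
H_i=(\tilde G^\top\Pi_lA_i')(\tilde G^\top\Pi_{l'}A_i'')-(\Pi_lA_i')^\top\Gamma^{-1}\Pi_{l'}A_i''.
\]
We have $|\Xi^{-1}V_i|\prec n^{-\ve}$, so the event $\mathcal G=\{\max_i|\Xi^{-1}V_i|\le1\}$ has overwhelming probability. Its complement contributes at most a negligible variable times $\operatorname{Lip}(f)$, the Lipschitz constant for $\|\cdot\|_*$. On $\mathcal G$, we remove the shift $sV_i\cos t$ by translating $G'$. The sum then becomes $(\cos^2t/\sin t)\,\EE'[\nabla f(Y_t)^\top B]$, where
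\[
B=\sum_io_iH_i\Pi_kA_i,\qquad o_i=\mathbf 1_{\mathcal G}\int_0^1(1-s)\exp\Big(-sy_i^\top G'-\frac{s^2|y_i|^2}2\Big)ds,\qquad y_i=\Xi^{-1}V_i\cos t .
\]
The $o_i$ do not involve $G$, and $o_i\prec1$. Fix a unit vector $\theta$. Given all variables except $G$, the quantity $\theta^\top B$ is a centred quadratic form in $\tilde G$. Its matrix is $\Pi_lA'^\top\diag(o_i\,\theta^\top\Pi_kA_i)A''\Pi_{l'}$, whose Hilbert--Schmidt norm is at most
\[
\|A'\|\cdot\max_i|o_i|\cdot|A\Pi_k\theta|\cdot\max_i|\Pi_{l'}A_i''|\prec\delta_k .
\]
The $L^p$ norm of such a form is at most $C_p$ times this Hilbert--Schmidt norm. Since $B=\Pi_kB$, \eqref{eq:bands} gives $\|B\|_*\prec\delta$.

Steps 1 and 2 yield random vectors $B_t$ with $\|B_t\|_*\prec\delta/t$, and variables $R_t$ that are negligible uniformly in $t$, such that
\begin{equation}\label{eq:vel}
\Big|\frac d{dt}\EE'f(Y_t)-\EE'[\nabla f(Y_t)^\top B_t]\Big|\le\operatorname{Lip}(f)R_t .
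\end{equation}
Neither $B_t$ nor $R_t$ depends on $f$.

\emph{Step 3: a moving test function.} Let $\mathcal B\subset\RR^M$ be a non-empty Borel set. Mollify the $\|\cdot\|_*$-distance to $\mathcal B$ to obtain a smooth $1$-Lipschitz function $d$ within $\delta$ of it. Let $\psi$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$, with $|\psi'|\le2/\delta$. Put
\[
f_t(y)=\psi\big(d(y)-n^{2\ve}\delta\{2+\log(nt)\}\big).
\]
Since $\psi'\le0$ and $\nabla d^\top B_t\le\|B_t\|_*$, \eqref{eq:vel} gives
\[
\frac d{dt}\EE'f_t(Y_t)\ge-\frac2\delta\Big\{\EE'\big(\|B_t\|_*-n^{2\ve}\delta/t\big)_++R_t\Big\}.
\]
Hence $\EE'f_{1/n}(Y_{1/n})\le\EE'f_{\pi/2}(Y_{\pi/2})+R$, where $R$ is negligible and does not depend on $\mathcal B$. By \eqref{eq:bands} and $|W|+|G|\prec\sqrt n$, both $\|Y_{1/n}-W\|_*$ and $\|Y_{\pi/2}-G\|_*$ are $\prec n^\ve\delta$. Therefore
\[
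\PP'(W\in\mathcal B)\le\PP\{\operatorname{dist}_*(G,\mathcal B)\le n^{3\ve}\delta\}+R'
\]
for all $\mathcal B$, with a single negligible $R'$. Since $\ve$ is arbitrary, the lemma follows.
\end{proof}

To apply the lemma, put $\cW g=(\sqrt n\langle g,\phi_\nu\rangle_{L_2}/a_\nu)_{\nu\le M}$. Suppose that $[\rho_i]_p\lesssim1$ for all $p$, and that $\rho_i=0$ whenever $\omega_is_n>\delta$. Then Lemma~\ref{lem:sup} gives
\begin{equation}\label{eq:trunc}
\|\cL\rho/s_n-\Upsilon\cW\cL\rho\|_\infty=\|\cL_M\rho\|_\infty/s_n\prec\delta .
\end{equation}
For $\theta\in\RR^M$, let $h_i^\theta=\sum_\nu\theta_\nu(q_{i\nu}/a_\nu)\phi_\nu$. By \eqref{eq:q},
\begin{equation}\label{eq:h}
\theta^\top\cW\cL\rho=n^{-1/2}\cM(h^\theta,\rho),\qquad \|h_i^\theta\|_{L_2}\le\omega_i|\theta|,\qquad \|h_i^\theta\|_{L_2}\ge|\theta|/3\quad(i\le n/2).
\end{equation}
We will often use the following consequence of Markov's inequality. If $\|Y-Y'\|_\infty\prec y_n$ and $y_n\ge1/n$, then the Prokhorov distance between the conditional laws of $Y$ and $Y'$ is $\prec y_n$.

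The next lemma is proved by Nazarov's argument \cite{Naz}. See \cite{Vij} for related density bounds that need no minimum variance.

\begin{Lemma}\label{lem:anti}
Let $Z=\Upsilon G$, where $G\sim N(0,\Gamma)$ and $cI\preccurlyeq\Gamma\preccurlyeq CI$. Put $\Phi_T(u)=\PP(\|Z\|_T\le u)$. Uniformly in $T\in\sT$ and $u,h\ge0$,
\[
\Phi_T\{(1+h)u+h\}-\Phi_T(u)\lesssim(h+1/n)\log n .
\]
Consequently, every random function $Y$ satisfies
\begin{equation}\label{eq:kol}
\sup_{T\in\sT}\sup_u|\PP(\|Y\|_T\le u)-\Phi_T(u)|\lesssim\{\pi(Y,Z)+1/n\}\log n .
\end{equation}
\end{Lemma}
\begin{proof}
Let $A$ be an intersection of $N\ge2$ half-spaces with the origin in its interior, and let $m(u)$ be the standard Gaussian measure of $uA$. Let $y_j$ be the distance from the origin to the hyperplane of the $j$-th facet of $uA$. Let $p_j$ be the standard Gaussian measure of that facet within its hyperplane. Then $um'(u)=\sum_jy_j\Phi'(y_j)p_j$. The outer normal prisms over the facets are disjoint, so $\sum_j\{1-\Phi(y_j)\}p_j\le1$. Use $\Phi'(y)\le(1+y)\{1-\Phi(y)\}$ when $y_j\le\sqrt{2\log N}$, and $p_j\le1$ otherwise. This gives $um'(u)\le C\log N$.

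Choose $T'\subset T$ with $n^{O(1)}$ points, one of them regular, such that $\PP(\|Z\|_T>\|Z\|_{T'}+1/n)\le1/n$. The first paragraph gives $u\Phi_{T'}'(u)\lesssim\log n$. A regular point $z$ has $|\theta_z|^2\ge\kappa/2$, because $M/D\to\infty$. So if $x_0$ maximizes the variance over $T'$, the density $\varphi_0$ of $Z(x_0)$ is bounded by a constant. Write $Z(x)=l_xZ(x_0)+Z'(x)$, with $Z'$ independent of $Z(x_0)$ and $|l_x|\le1$ on $T'$. Then
\[
\Phi_{T'}(u)=u\int_{-1}^1\PP\Big(\max_{x\in T'}|l_xus+Z'(x)|\le u\Big)\varphi_0(us)\,ds .
\]
For $|s|<1$, the probability has the form $m(u)$, and $\varphi_0(us)$ is non-increasing in $u$. Differentiating gives $\Phi_{T'}'(u)\lesssim\log n$. The two derivative bounds prove the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lead} and of part 2 of Theorem~\ref{thm:main}}\label{sec:lin}
For later use we allow an initial segment to be omitted. Let $i_0\in\{0,\lfloor\sqrt n\rfloor\}$ and $\delta=\omega_{i_0+1}s_n$, and assume that $\delta\le n^{-c}$. Take either $v_i=\epsilon_i\mathbf 1_{i>i_0}$ with $\cE$ trivial, or $v_i=(w_i-1)\epsilon_i\mathbf 1_{i>i_0}$ with $\cE$ generated by the data. Set
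\[
U_i=V_i=n^{-1/2}v_i\big(q_{i\nu}\phi_\nu(X_i)/a_\nu\big)_{\nu\le M}.
\]
Then $W=\cW\cL v$, the centring condition of Lemma~\ref{lem:clt} holds, and $|P_kU_i|\prec\delta_k$. The matrix $\Gamma$ is the same in both cases, and it is comparable to $I$ by \eqref{eq:h}.

If $\|U\|\prec\Theta$, then \eqref{eq:sq} and \eqref{eq:es} give $\|P_k(U^\top U-\Gamma)P_k\|\prec\delta_k\Theta$. For the last $k$, this yields $\|U\|\prec(1+\Theta)^{1/2}$. Iterating from $\Theta=\sqrt n$ shows that $\|U\|\prec1$. Lemma~\ref{lem:clt} and \eqref{eq:trunc} now show that, in both cases, the law of $\cL v/s_n$ given $\cE$ is at Prokhorov distance $\prec\delta$ from the law of the same $\Upsilon G$.

Taking $i_0=0$ and using \eqref{eq:kol} proves Theorem~\ref{thm:lead}. Part 2 of Theorem~\ref{thm:main} follows on adding the error from Theorem~\ref{thm:exp}, since $b_n\lesssim\sqrt{\gamma_n}$ for $\xi<1/2$.\qed

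\subsection{Concentration of the SGD weights in the constant step size case}
Let the step size be constant. For $h\in\cH$, put $\psi_i^h=\gamma\sum_{j=i}^nS^\chi_{i+1}\cdots S^\chi_jh$. A run with $g_0=c_i=0$ satisfies $n\langle h,\bar g_n\rangle_\cH=\sum_ie_i\psi_i^h(X_i)$. Let $\Psi^\chi$ be the matrix whose $(i,\nu)$ entry is $\psi_i^h(X_i)$ for $h=\Sigma\phi_\nu/a_\nu$. With $M$ columns, it satisfies
\begin{equation}\label{eq:Psi}
\cW\bar g_n=n^{-1/2}\sum_ie_i\Psi_i^\chi .
\end{equation}
We have $\psi_{i-1}^h=S_i^\chi\psi_i^h+\gamma h$, so $\psi^h$ is a run in reversed time. Also, $\psi_i^h$ is independent of $X_i$. Its mean is $q_{i\nu}\phi_\nu/a_\nu$ for the above $h$, and $\Omega_i(z,\cdot)$ for $h=K_z$. Lemma~\ref{lem:stab} therefore gives
\begin{equation}\label{eq:entries}
\Psi^\chi_{i\nu}\prec1,\qquad \psi_i^{K_z}(X_i)-\Omega_i(z,X_i)\prec\sqrt\gamma\,D .
\end{equation}

\begin{Lemma}\label{lem:conc}
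Let $\Psi^1$ and $\Psi^w$ have $m$ columns, where $D\le m\le2n$. Let $\Lambda=\diag(v_i^2)$, where $(v_i)$ is one of the four sequences
\[
1,\qquad \epsilon_i,\qquad (w_i-1)\epsilon_i,\qquad (w_i-1)\{\epsilon_i-\eta^b_{i-1}(X_i)\}.
\]
For $F,F'\in\{\Psi^1,\Psi^w\}$,
\[
|F|_{\max}\prec\sqrt m,\qquad \|F\|\prec\sqrt n,\qquad \|F^\top\Lambda F'-\EE F^\top\Lambda F'\|\prec\sqrt{mn}.
\]
\end{Lemma}
\begin{proof}
The first bound follows from \eqref{eq:entries}. By Lemma~\ref{lem:stab}, $[v_i]_p\lesssim1$ and $\|\Lambda\|\prec1$.

\emph{Step 1: propagation between observations.} Let $N_l^\chi(x)\in\RR^n$ have entries $\gamma(S^\chi_{l-1}\cdots S^\chi_{i+1}K_{X_i})(x)$ for $i<l$, and zero for $i\ge l$. Let $N^\chi$ be the $n\times n$ matrix with rows $N_l^\chi(X_l)$. The run with $e=\varsigma$ has $g_{l-1}(x)=\varsigma^\top N_l^\chi(x)$. Averaging its square over the signs and using Lemma~\ref{lem:stab}(b) gives $|N_l^\chi(x)|\prec\sqrt\gamma$. Since $N_l^\chi(\cdot)$ is independent of $X_l$, the rows of $N^\chi$ have norm $\prec\sqrt\gamma$. Reversing the order of the sample gives the same bound for its columns.

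Let $\mathbf L$ be the strictly lower triangular part of the Gram matrix $(K(X_i,X_j))$. Telescoping the products gives $N^\chi=\gamma\mathbf L-\gamma\mathbf L\diag(\chi)N^\chi$. In particular, $N:=N^1=I-(I+\gamma\mathbf L)^{-1}$. The Gram matrix is positive semi-definite, so $y^\top(I+\gamma\mathbf L)y\ge|y|^2/2$ once $\gamma\sup_xK(x,x)\le1$. Hence $\|N\|\le3$. With $O=\diag(w_i-1)$, we also obtain
\[
N^w=N-NON^w=N-NON+(NON)ON^w .
\]
Apply \eqref{eq:sq} and \eqref{eq:es} along the multipliers, with the design in the initial $\sigma$-field. This gives $\|NON\|\prec\sqrt\gamma$. Thus $\|N^w\|\prec\Theta$ implies $\|N^w\|\prec1+\sqrt\gamma\,\Theta$. Finitely many iterations from $\Theta=\sqrt n$ yield $\|N^w\|\prec1$.

\emph{Step 2: deleting an observation.} Let $F=\Psi^\chi$, and let $F'$ be either $\Psi^{\chi'}$ or a column $N_l^{\chi'}(x)$. Define $F^{[j]}$ by replacing $S_j^\chi$ by $I$ and row $j$ by zero. Rows $i>j$ do not change. For $i<j$, we have $F_i-F_i^{[j]}=-\chi_jN^\chi_{ji}F_j$. Therefore
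\[
F^{[j]}=F-R_jF_j^\top,\qquad R=I-\diag(\chi)N^\chi,\qquad \|R\|\prec1 .
\]
The same holds for $F'$, with $R'=I-\diag(\chi')N^{\chi'}$.

For $i\ne j$, let $v_i^{[j]}$ be the value of $v_i$ when step $j$ is skipped. It differs from $v_i$ only for the fourth sequence and $i>j$. In that case
\[
v_i^{[j]}-v_i=B_{ij}:=(w_i-1)N^w_{ij}\,w_j\{\epsilon_j-\eta_{j-1}^b(X_j)\},\qquad \|B\|\prec1 .
\]
Take $B=0$ for the other three sequences. The numbers $c_{ij}=\{v_i^2-(v_i^{[j]})^2\}\mathbf 1_{i>j}$ form the matrix $-2\diag(v)B-B\circ B$, where $\circ$ is the entrywise product. Schur's inequality $\|B\circ B\|\le\|B\|^2$ gives $\|(c_{ij})\|\prec1$.

Let $Q=F^\top\Lambda F'$, and let $Q^{[j]}$ be the same expression in the deleted quantities. It does not depend on $(X_j,\epsilon_j,w_j)$, and
\[
Q-Q^{[j]}=F_j(R\Lambda F')_j^\top+(R'\Lambda F)_jF_j'^\top-(R_j^\top\Lambda R_j')F_jF_j'^\top+\sum_ic_{ij}F_iF_i'^\top .
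\]
Put $\langle F\rangle=|F|_{\max}+|N^1\Lambda F|_{\max}+|N^w\Lambda F|_{\max}$. By \eqref{eq:sq}, there is a random factor $\mathsf c\prec1$ such that
\begin{equation}\label{eq:loo}
\sq(Q-Q^{[j]})\le\begin{cases}\mathsf c\,\big(\langle F\rangle\|F'\|+\langle F'\rangle\|F\|\big),&F'=\Psi^{\chi'},\\ \mathsf c\,\langle F\rangle\,|F'|,&F'=N_l^{\chi'}(x).\end{cases}
\end{equation}

\emph{Step 3: the means.} We have $\EE Q=\EE[(\sum_i\varsigma_iv_iF_i)(\sum_i\varsigma_iv_iF_i')^\top]$. Both factors are linear functionals of runs with $e_i=\varsigma_iv_i$. They have the martingale representations \eqref{eq:h} and \eqref{eq:rep}, with $[\rho_i]_2\lesssim1$. Increments at different times are orthogonal. So the Cauchy--Schwarz inequality at each time, together with \eqref{eq:k}, gives
\begin{equation}\label{eq:means}
\|\EE F^\top\Lambda F\|\lesssim n,\qquad |\EE F^\top\Lambda N_l^{\chi'}(x)|\lesssim\sum_{i<l}\|k_{l-1,i}(x,\cdot)\|_{L_2}\lesssim(n\gamma)^{(1-\beta)/2}=\sqrt D .
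\end{equation}

\emph{Step 4: closing the estimates.} Suppose that $\langle F\rangle\prec\Theta$. By Step 1, this holds with $\Theta=n$. By \eqref{eq:es}, \eqref{eq:loo} and \eqref{eq:means}, for each $l$ and $x$,
\[
|F^\top\Lambda N_l^{\chi'}(x)|\prec\sqrt D+\sqrt\gamma\,\Theta .
\]
For $i<l$, the $i$-th entry of $N_l^{\chi'}(\cdot)$ is $\gamma K_{X_i}-\gamma\sum_{i<j<l}\chi_j'N_{ji}^{\chi'}K_{X_j}$, which has $\cH$-norm $\prec n$. So the left side is H\"older continuous in $x$ with constant $\prec n^C$. A grid argument extends the bound to the supremum over $x$, and in particular to $x=X_l$. This shows that $\langle F\rangle\prec\sqrt m+\sqrt\gamma\,\Theta$. By iteration, $\langle F\rangle\prec\sqrt m$.

Next take $\Lambda=I$ and $F'=F$. If $\|F\|\prec\Theta$, the same three displays give $\|F\|^2\prec n+\sqrt m\,\Theta$. By iteration, $\|F\|\prec\sqrt n$. The last assertion now follows from \eqref{eq:es} and \eqref{eq:loo}.
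\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sec:pfgauss}
Take $\delta=s_n$. By \eqref{eq:signal} and \eqref{eq:trunc}, it suffices to approximate $\cW\bar\eta_n$ and $\cW\bar\zeta_n$, where $\zeta=\eta^b-\eta$. Subtracting the two recursions shows that $\zeta$ is the run with $\chi=1$ and
\[
e_i=v_i^b:=(w_i-1)\{\epsilon_i-\eta_{i-1}^b(X_i)\}.
\]
In particular, $\EE^*\zeta_i=0$.

We first compare the unconditional covariances $\Gamma$ of $\cW\bar\eta_n$ and $\Gamma^b$ of $\cW\bar\zeta_n$. Let $\Var_X$ denote variance under $\PP_X$. Any run with $\chi=1$ satisfies
\begin{equation}\label{eq:var}
\EE\cM(h,\rho)^2=\sum_i\big\{\EE[e_i^2h_i(X_i)^2]+\EE\Var_X(g_{i-1}h_i)\big\}.
\end{equation}
With \eqref{eq:h}, this shows that $\Gamma$ and $\Gamma^b$ are comparable to $I$. Since $\EE^*\zeta_{i-1}=0$,
\[
\EE\{(v_i^b)^2\mid X_i=x\}=\EE(\epsilon^2\mid X=x)+\EE\eta_{i-1}(x)^2+\EE\zeta_{i-1}(x)^2 .
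\]
Also $\Var_X(\eta_{i-1}h_i)\le\|\eta_{i-1}h_i\|_{L_2}^2$. So \eqref{eq:var} and Lemma~\ref{lem:stab}(b) give
\[
0\le\frac1n\sum_i\EE\|\zeta_{i-1}h_i^\theta\|_{L_2}^2\le\theta^\top(\Gamma^b-\Gamma)\theta\lesssim\gamma|\theta|^2 .
\]
By \eqref{eq:rep} and \eqref{eq:var},
\[
\EE\zeta_i(x)^2\ge\sigma^2\sum_{j\le i}\|k_{ij}(x,\cdot)\|_{L_2}^2=\sigma^2\gamma\sum_\nu\mu_\nu\phi_\nu(x)^2\frac{1-(1-\gamma\mu_\nu)^{2i}}{2-\gamma\mu_\nu}\ge\frac{\sigma^2\gamma}2\{K(x,x)-Ct_i^{-\beta}\}.
\]
If $\inf_xK(x,x)>0$, the indices $n/4\le i\le n/2$ therefore give $\Gamma^b-\Gamma\succcurlyeq c\gamma I$. This proves \eqref{eq:order} for $Z=\Upsilon G$ and $Z^b=\Upsilon G^b$, where $G\sim N(0,\Gamma)$ and $G^b\sim N(0,\Gamma^b)$.

It remains to apply Lemma~\ref{lem:clt}, using \eqref{eq:Psi}. For $W=\cW\bar\eta_n$, take $\cE$ trivial and $U_i=V_i=n^{-1/2}\epsilon_i\Psi_i^1$. The centring condition holds because $\Psi^1$ depends only on the design. For $W=\cW\bar\zeta_n$, let $\cE$ be generated by the data and take
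\[
U_i=n^{-1/2}v_i^b\Psi_i^1,\qquad V_i=n^{-1/2}v_i^b\Psi_i^w .
\]
Replacing $w_i$ by $1$ subtracts $\gamma v_i^bK_{X_i}$ from $\eta_i^b$, and this change propagates through the operators $S_j^w$. So $W-V_i$ is the value of $W$ at $w_i=1$, and it does not depend on $w_i$. Meanwhile $U_i$ is centred given the data and the other multipliers. In both cases, Lemma~\ref{lem:conc} with $m=M_k$ supplies the three remaining hypotheses.\qed

\subsection{Remaining proofs for the constant step size}
Let $\Phi_T$ and $\Phi_T^b$ be the distribution functions of $\|Z\|_T$ and $\|Z^b\|_T$. For $T\in\sT$, they are continuous and strictly increasing on $[0,\infty)$. By Theorem~\ref{thm:gauss} and \eqref{eq:kol}, they approximate the normalized sampling and bootstrap distribution functions with error $\prec r_n$, simultaneously over $\sT$. By \eqref{eq:order} and (I3),
\begin{equation}\label{eq:sand}
\Phi_T^b\big(u\sqrt{1+c_0\gamma}\big)\le\Phi_T(u)\le\Phi_T^b\big(u\sqrt{1+C\gamma}\big).
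\end{equation}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:main} and part 1 of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:anti} and \eqref{eq:sand} give $0\le\Phi_T-\Phi_T^b\lesssim\gamma\log n$, which proves the first assertion. If $c_0>0$, then (I4) and \eqref{eq:sand} give $\Phi_T(u)-\Phi_T^b(u)\gtrsim\gamma$ whenever $\Phi_T^b(u)$ lies in a fixed compact subset of $(0,1)$. This proves the second.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:res}]
By \eqref{eq:rep}, $\bar f_i(x)-\EE\bar f_i(x)$ is a martingale sum with weight functions $i^{-1}\sum_{l=j}^ik_{lj}(x,\cdot)$, $j\le i$. By \eqref{eq:k}, they have $L_2$ norm $O(\gamma t_i^{-(1+\beta)/2})$ and supremum norm $O(\gamma t_i^{-\beta})$. The bias of $\bar f_i$ is $O(t_i^{-1/2})$. So \eqref{eq:ros} gives $\sup_x\|\bar f_i(x)-f^*(x)\|_p\lesssim\lambda_i$.

The sequence \eqref{eq:res} is the sum of two runs with $\chi=1$. The first has $e_i=(w_i-1)(f^*-\bar f_{i-1})(X_i)$. It has mean zero and satisfies \eqref{eq:signal}. The second has $e_i=(w_i-1)\epsilon_i$. For this run, take $U_i=V_i=n^{-1/2}e_i\Psi_i^1$, with $\cE$ generated by the data. The covariance is $n^{-1}\sum_i\EE[\epsilon_i^2\Psi_i^1\Psi_i^{1\top}]$, which is exactly $\Gamma$. Lemmas~\ref{lem:clt} and \ref{lem:conc}, with \eqref{eq:trunc}, give $\pi^*(\bar f_n^r/s_n,Z)\prec r_n$. Now use \eqref{eq:kol}.
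\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $T=[0,1]$ and $h=n^{\ve/2}r_n$, with $\ve$ small. Define $u_\pm$ by $\Phi_T^b(u_\pm)=\mathfrak p\pm2h$. With overwhelming probability, $u_-\le\hat u^b/s_n\le u_+$. So the coverage probability lies between $\Phi_T(u_-)-2h$ and $\Phi_T(u_+)+2h$. The bounds on $\Phi_T-\Phi_T^b$ above give the first claim. For $\hat u^r$, argue in the same way with $\Phi_T$ in place of $\Phi_T^b$. Centring at $f^*$ shifts $u_\pm$ by $O(b_n/s_n)$, and Lemma~\ref{lem:anti} bounds the effect of this shift.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:res}]
Cut $[0,1]$ into $O(D)$ intervals of length at most $c'/D$, where $c'$ is a small constant. One of them, $J_0$, contains regular points of mass $\gtrsim1/D$. Fix a regular $z\in J_0$. For $i\le n/2$ and $y\in J_0$, \eqref{eq:q} gives
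\[
\Omega_i(z,y)\ge\Omega_i(z,z)-CD(D|y-z|)^\tau\ge\kappa D/4 .
\]
The value at $z$ of each of $\ell_n^b$, $\bar f_n^b-\bar f_n$ and $\bar f_n^r$ has the form $A^b=n^{-1}\sum_i(w_i-1)y_i\psi_i$. Here $y_i$ is, respectively, $\epsilon_i$, $Y_i-\hat f^b_{i-1}(X_i)$ or $Y_i-\bar f_{i-1}(X_i)$. In the first case $\psi_i=\Omega_i(z,X_i)$, and in the other two $\psi_i=\psi_i^{K_z}(X_i)$ with $\chi=1$. In all cases $\psi_i$ depends only on the design. With probability tending to one, at least $cn/D$ indices $i\le n/2$ have $X_i\in J_0$. By \eqref{eq:entries}, it follows that $\sum_i\psi_i^4\gtrsim nD^3$ with probability tending to one.

Given the design, $H:=\EE^*(A^b)^2=n^{-2}\sum_i\psi_i^2\,\EE^*y_i^2$ is a quadratic polynomial in the noise. The coefficient of $\epsilon_i^2$ in $H$ is at least $\psi_i^2/n^2$. So its conditional variance is at least $2\sigma^4n^{-4}\sum_i\psi_i^4\gtrsim s_n^6$. Let $A$ be the corresponding sampling quantity, that is, $\ell_n(z)$ or $\bar f_n(z)-\EE\bar f_n(z)$. By (I5), $|H-\EE A^2|\ge n^{-\ve/4}s_n^3$ with probability tending to one.

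On the other hand, $A\prec s_n$ and $A^b\prec s_n$ by Lemmas~\ref{lem:stab} and \ref{lem:sup}. Write the two second moments as integrals of tail probabilities, and cut the integrals at $n^{\ve/4}s_n$. With overwhelming probability, $|H-\EE A^2|\le n^{\ve/2}s_n^2\,\dd+n^{-2}s_n^3$, where $\dd$ is the Kolmogorov distance in question. We may assume $\ve<1$, and then the two bounds give $\dd\ge n^{-\ve}s_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}
The case $\xi<\xi^*$ follows from Theorems~\ref{thm:lead} and \ref{thm:main}.

\medskip\noindent\emph{The case $\xi=\xi^*$.} Now $\omega_1s_n\asymp1$. Let $i_0=\lfloor\sqrt n\rfloor$, so that $\delta=\omega_{i_0+1}s_n\asymp n^{-\xi/2}$. Each of the four functions in the definitions of $\dd_T^0$ and $\dd_T$ equals $\cL\rho$ for some $\rho$ with $[\rho_i]_p\lesssim1$. With $v$ as in Section~\ref{sec:lin}, write
\[
\cL\rho/s_n=R+\cL v/s_n+R',\qquad R=\cL(\rho_i\mathbf 1_{i\le i_0})/s_n .
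\]
By \eqref{eq:rem} and Lemma~\ref{lem:sup}, $\|R'\|_\infty\prec n^{-c}$. The functions $R$ and $\cL v$ are independent, under $\PP$ for the sampling quantities and under $\PP^*$ for the bootstrap quantities. By Section~\ref{sec:lin}, we may replace $\cL\rho/s_n$ by $R+Z$ at a Prokhorov cost $\prec n^{-c}$. Here $Z=\Upsilon G$ is independent of the data and the multipliers, and it has the same law in all four cases. By Lemma~\ref{lem:anti} and Markov's inequality, it suffices to prove that
\begin{equation}\label{eq:crit}
\PP\big(\big|\|R+Z\|_\infty-\|Z\|_\infty\big|>\log^{-2}n\big)\to0 .
\end{equation}

For a fixed large $p$, Lemma~\ref{lem:sup} gives
\[
\sum_J\EE\|R\|_J^p\lesssim D(i_0/n)^{(1-2\xi)p/2}+\sum_ii^{-p\xi}\lesssim1 .
\]
So $\|R\|_\infty=O_\PP(1)$, and only $O_\PP(\log^{2p}n)$ cells have $\|R\|_J>\log^{-2}n$. Call these cells exceptional. The chaining argument of Lemma~\ref{lem:sup} gives $\EE\|Z\|_J^{8p}\lesssim1$ for each cell. By independence, the maximum of $|Z|$ over the exceptional cells is $O_\PP(\log^{1/4}n)$.

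Next, for independent $x,y\sim\PP_X$ we have $\EE(\theta_x^\top\theta_y)^2\le D^{-2}\sum_\nu a_\nu^4\lesssim1/D$. Sampling $\lceil D^{1/4}\rceil$ points shows that there are at least $cD^{1/4}$ regular points with pairwise $|\theta_x^\top\theta_y|\le\kappa/4$. Distinct points among them satisfy $\EE\{Z(x)-Z(y)\}^2\gtrsim1$. Sudakov's inequality gives $\EE\|Z\|_\infty\gtrsim\sqrt{\log n}$, and the Gaussian Poincar\'e inequality gives $\Var\|Z\|_\infty\lesssim1$. So, with probability tending to one, both suprema in \eqref{eq:crit} are attained outside the exceptional cells. This proves \eqref{eq:crit}.

\medskip\noindent\emph{The case $\xi>\xi^*$.} Put $h_n=\omega_1s_n^2$, so that $h_n/s_n\ge n^c$. Take $p>1/\xi$ so large that $D^{1/p}s_n\le h_n$. Lemmas~\ref{lem:stab}(a) and \ref{lem:sup} give
\begin{equation}\label{eq:tight}
\EE\|\bar f_n-\EE\bar f_n\|_\infty+\EE\|\ell_n\|_\infty\lesssim h_n .
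\end{equation}
The value $(\bar f_n^b-\bar f_n)(X_1)$ is affine in $w_1$, with slope $Y_1A(X_1)$, where
\[
A(x)=\frac{\gamma_1}n\sum_{j=1}^n(S_j^w\cdots S_2^wK_x)(x).
\]
For fixed $x$, we have $A(x)=\bar g_n(x)$ for the run with $\chi=w$, $e=0$ and $c_1=\gamma_1K_x$. This run involves neither $(X_1,w_1)$ nor the noise. Thus $\EE A(x)=\Omega_1(x,x)/n$. By Lemma~\ref{lem:stab}(a) and \eqref{eq:ros}, $\Var A(x)\lesssim s_n^2=o(h_n^2)$.

Since $\sum_{l\le n}\gamma_l\le2n\gamma_n$, we have $q_{1\nu}\ge n\gamma_1\mu_\nu/2$ whenever $n\gamma_n\mu_\nu\le1/4$. Hence $\EE\Omega_1(X_1,X_1)=\sum_\nu q_{1\nu}\gtrsim\omega_1D$. Also $0\le\Omega_1(x,x)\lesssim\omega_1D$. So there is an event $\mathcal A$, determined by the design and with probability bounded away from zero, on which
\[
\Omega_1(X_1,X_1)/n\ge2ch_n\qquad\text{and}\qquad\PP^*\{A(X_1)\ge ch_n\}\ge1/2 .
\]
The multiplier $w_1$ is not constant, so $\inf_a\PP(|w_1-a|\ge c')\ge c'$ for some $c'>0$. Conditioning on the other multipliers, we find $c_2>0$ such that on $\mathcal A$,
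\[
\PP^*\big(\|\bar f_n^b-\bar f_n\|_\infty\ge c_2|Y_1|h_n\big)\ge c_2,\qquad \PP^*\big(\|\ell_n^b\|_\infty\ge c_2|\epsilon_1|h_n\big)\ge c_2 .
\]
The second bound uses the fact that $\ell_n^b(X_1)$ has slope $\epsilon_1\Omega_1(X_1,X_1)/n$ in $w_1$.

By \eqref{eq:tight}, there is a constant $C_2$ such that each sampling norm exceeds $C_2h_n$ with probability at most $c_2/2$. The noise is Gaussian and independent of the design, so the event
\[
\mathcal A\cap\{|\epsilon_1|>\|f^*\|_\infty+C_2/c_2\}
\]
has probability bounded away from zero. On this event both Kolmogorov distances are at least $c_2/2$.\qed

\end{document}
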